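\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\OSpec}{\operatorname{OSpec}}
\newcommand{\cT}{\mathcal T}
\newcommand{\HH}{\mathbb H}

\title{Orlov spectra of gentle algebras}
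\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bounded derived category of every gentle algebra has
bounded Orlov spectrum. If the algebra has finite global dimension and
$a$ arrows, then every generator has generation time at most $54(a+2)$,
and every integer from $1$ to $a$ is a generation time. Boundedness
follows for chains and cycles of projective lines and for topological
Fukaya categories of surfaces with boundary. For derived-discrete
algebras of finite global dimension we determine the whole spectrum.

The geometric foundation is a comparison between the generation time of
an arbitrary generator and a vertex degree in a ribbon graph adapted to
it. An Euler identity bounds this degree, and local constructions on
ribbon graphs with crossings realise prescribed generation times.
\end{abstract}

\maketitle
\tableofcontents

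\section{Introduction}

A generator $G$ of a triangulated category $\cT$ produces every object
by means of sums, shifts, summands and cones. The number of cones
required is its \emph{generation time} $t(G)$ \cite{Rouquier}. This
notion extends global dimension: for a tilting complex over a
finite-dimensional algebra of finite global dimension, the generation
time is the global dimension of the endomorphism algebra
\cite{KrauseKussin}. The \emph{Orlov spectrum} is the set
\[
 \OSpec(\cT):=\{\,t(G)\mid G\text{ is a generator of }\cT,\ t(G)<\infty\,\}.
\]
Its minimum is the Rouquier dimension, and its supremum is called the
ultimate dimension. Orlov raised the following two questions for derived
categories of coherent sheaves \cite{Orlov}. Ballard, Favero and
Katzarkov took them up for general triangulated categories \cite{BFK}.

\begin{problem}\label{prob:bounded}
Is $\OSpec(\cT)$ bounded?
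\end{problem}

\begin{problem}\label{prob:interval}
Is $\OSpec(\cT)$ an interval of integers?
\end{problem}

A positive answer to Problem~\ref{prob:bounded} requires control of all
generators at once. The spectrum is $\{1,2\}$ for the projective line
\cite{Orlov}, $\{1,2,3,4\}$ for an elliptic curve, and
$\{0,\ldots,n-1\}$ for a quiver of type $A_n$ \cite{BFK}. It is bounded
for isolated hypersurface singularities, where it can have gaps. For
the Fukaya category of a closed surface of genus $g$, a particular
generator has generation time between $4g$ and $8g+3$ \cite{BFK}.

We solve Problem~\ref{prob:bounded} for gentle algebras
\cite{AssemSkowronski}. Their indecomposable complexes are strings and
bands \cite{BekkertMerklen}, which correspond to arcs and closed curves
on a marked surface \cite{HKK,LekiliPolishchuk,OPS}. To our knowledge,
no bound valid for all generators was available for this class.

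The closest earlier work is that of Chang and Tang \cite{ChangTang},
who determine the global dimensions occurring in the derived-equivalence
class of a gentle algebra. These are the generation times of tilting
objects. They use the fact that global dimension is the largest polygon
weight of a dissection \cite{Chang,LiuGaoHuang}. They read this weight
as a vertex degree in a ribbon graph, constrain it by an Euler identity,
and realise prescribed weights by local operations. We carry this
method over to arbitrary generators.

Two new difficulties arise. The curves of a generator may cross
arbitrarily often, so the Euler identity does not bound the number of
sides of a complementary polygon. Moreover, when the generator has band
summands, morphisms can cancel in ways that intersection points alone
do not detect. Our first theorem shows that a linear bound survives.

\begin{theorem}\label{thm:bound}
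Let $A$ be a gentle algebra of finite global dimension with $a$ arrows.
Every generator $G$ of $\Db(\modu A)$ satisfies
\[
 t(G)\leq54(a+2).
\]
If $G$ is a direct sum of strings, then $t(G)<6(a+2)$.
\end{theorem}

The constants are not optimised, but the order of growth is correct.
Suppose that the surface of $A$ has genus $g$, $b$ boundary components
and $m$ marked points of each colour, so that $a=m+4g+2b-4$.

\begin{theorem}\label{thm:realisation}
Let $A$ be a gentle algebra of finite global dimension. Then
$[1,u(A)]\subseteq\OSpec(\Db(\modu A))$, where $u(A)$ is given by the
following table.
\begin{center}
\normalfont
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Case}&$u(A)$&$u(A)-a$\\ \hline
$b=1$, $g=0$&$m-2$&$0$\\
$b=1$, $g\geq1$&$m+8g-6$&$4g-4$\\
$b\geq2$&$m+8g+3b-6$&$4g+b-2$\\ \hline
\end{tabular}
\end{center}
In particular, the ultimate dimension lies between $a$ and $54(a+2)$.
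\end{theorem}

For derived-discrete algebras \cite{Vossieck} the upper bound can be
sharpened to meet $u(A)$. This answers both problems for that class.

\begin{corollary}\label{cor:discrete}
Let $A$ be a derived-discrete algebra of finite global dimension with
$n$ simple modules, not derived equivalent to a Dynkin quiver. Then
$\OSpec(\Db(\modu A))=[1,n]$.
\end{corollary}

Boundedness also passes to Verdier quotients. In particular, we obtain
an answer to Orlov's original question for a family of singular curves.

\begin{corollary}\label{cor:quotients}
The following categories have bounded Orlov spectrum:
\begin{enumerate}
\item $\Db(\modu A)$, for every finite-dimensional gentle algebra $A$;
\item $\Db(\coh X)$, for every nodal chain or cycle $X$ of projective
lines, including the nodal cubic;
\item the wrapped and partially wrapped Fukaya categories of compact
graded marked surfaces with nonempty boundary, in the sense of
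\cite{HKK}.
\end{enumerate}
\end{corollary}

We do not settle Problem~\ref{prob:interval} for all gentle algebras.
The spectrum between $u(A)$ and the bound of Theorem~\ref{thm:bound}
remains undetermined.

Section~\ref{sec:models} describes morphisms on the universal cover.
Section~\ref{sec:chains} converts a long generation time into a
configuration of points on the circle at infinity.
Section~\ref{sec:bound} constructs the adapted ribbon graph and proves
Theorem~\ref{thm:bound}. Section~\ref{sec:realisation} proves
Theorem~\ref{thm:realisation} and Corollary~\ref{cor:discrete}.
Quotients are treated in Appendix~\ref{sec:quotients}.

The ground field $k$ is algebraically closed, and algebras are basic,
connected and finite-dimensional. We write
$\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. Objects are considered up to
shift, and a morphism is a homogeneous element of $\Hom^*(X,Y)$.
Until the appendix, $A=kQ/I$ is gentle of finite global dimension and
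$\cT=\Db(\modu A)$.

\section{Gentle algebras and curves on the universal cover}
\label{sec:models}

\subsection{Generation time and ghosts}

Let $\langle G\rangle_1$ consist of the summands of finite sums of shifts
of $G$. Let $\langle G\rangle_{r+1}$ consist of the summands of extensions
of objects of $\langle G\rangle_r$ by objects of $\langle G\rangle_1$.
The object $G$ is a \emph{generator} if $\thick(G)=\cT$, and $t(G)$ is
the least $r$ with $\langle G\rangle_{r+1}=\cT$. A morphism $f$ is a
\emph{$G$-ghost} if $\Hom^*(G,f)=0$.

Since the spaces $\Hom^*(G,X)$ are finite-dimensional, both the ghost
lemma and its converse hold; see \cite[Section~2]{BFK} and
\cite{OppermannStovicek}. We use them in the following form.

\begin{proposition}\label{prop:ghost}
For $r\geq1$, one has $t(G)\geq r$ if and only if there is a nonzero
composite of $r$ $G$-ghosts between indecomposable objects.
\end{proposition}

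\subsection{The surface and the Euler identities}

The algebra $A$ is given by an admissible dissection of a compact
oriented surface $S$ \cite{OPS}. Each boundary component carries a
nonempty set of alternating $\circ$-points and $\bullet$-points, with
$m$ of each colour in total. If $Q$ has $n$ vertices and $a$ arrows, then
\begin{equation}\label{eq:Euler}
 n=m+2g+b-2,\qquad a=2n-m=m+4g+2b-4.
\end{equation}

Write the interior of $S$ as $\HH/F$, where $\HH$ is the hyperbolic plane
and $F=\pi_1(S)$ is a free convex cocompact Fuchsian group. Any such
structure may be used. The boundary of $S$ lifts to the complement of the
limit set $\Lambda$ in the circle $\partial\HH$. The lifted marked
points are again called $\circ$-points and $\bullet$-points.

A \emph{chord} is either a geodesic joining two distinct $\circ$-points,
called a \emph{finite chord}, or the \emph{axis} of a nontrivial element
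of $F$. Distinct chords can share an end only if both are finite.

\begin{definition}
A sequence of chords $(\ell_0,\ldots,\ell_r)$ is \emph{monotone} if the
ends $x_i,x_i'$ of $\ell_i$ can be named so that
\begin{equation}\label{eq:monotone}
 x_0\leq x_1\leq\cdots\leq x_r<x_0'\leq x_1'\leq\cdots\leq x_r'<x_0,
\end{equation}
going once around the circle.
\end{definition}

A pair of distinct chords, at least one of which is an axis, is monotone
exactly when the chords cross. A sequence is monotone exactly when all
the triples $(\ell_0,\ell_i,\ell_{i+1})$ are.

\subsection{Morphisms}

Let $\widetilde A$ be the covering of $A$ defined by the universal
covering tree $\widetilde Q$ of $Q$. Its deck group is $F$. Write $\pi_*$
and $\pi^*$ for push-down and pull-up. A chord $\ell$ determines a reduced
walk in $\widetilde Q$, and hence a string complex $X_\ell$ of projective
$\widetilde A$-modules, which is infinite if $\ell$ is an axis.

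Every indecomposable object of $\cT$ is a string or a band; see
\cite{BekkertMerklen}, \cite[Theorem~4.3]{HKK} and \cite{OPS}. The
\emph{strings} are the objects $\pi_*X_\ell$ with $\ell$ finite. In both
cases
\[
 \pi^*X=\bigoplus_\ell X_\ell\otimes V_X,
\]
where $\ell$ runs over one $F$-orbit of chords, called the \emph{lifts}
of $X$. For a string, $V_X=k$. For a \emph{band}, the lifts are axes and
$V_X$ is the fibre of a finite-dimensional local system. A band is a
bounded complex, so each period of its walk contains letters of both
directions. The lifts of an arbitrary object are the lifts of its
indecomposable summands; they form a locally finite family in $\HH$.

The next proposition is a covering form of the known descriptions of
morphisms \cite{ALP,OPS,Takeda}. We include the argument because we need
all bands. The circle is oriented so that \textup{(i)} holds.

\begin{proposition}\label{prop:calculus}
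Let $X,Y$ be indecomposable objects of $\cT$.
\begin{enumerate}
\item For lifts $\ell,\ell'$ of indecomposable objects, and for any two
distinct chords, $H^*\Hom^\bullet(X_\ell,X_{\ell'})$ is one-dimensional
if $(\ell,\ell')$ is monotone and is zero otherwise. For three lifts, the
composite of the nonzero classes is nonzero exactly when the triple is
monotone.
\item A morphism $f\colon X\to Y$ therefore has entries
$f_{\ell\ell'}\in\Hom_k(V_X,V_Y)$, indexed by monotone pairs of lifts.
Entries compose as matrices, with a nonzero coefficient for each monotone
triple and coefficient zero for the other triples. If $X$ is a string
and $f\neq0$, then some entry is nonzero.
\item If there is no monotone pair of lifts, then $\Hom^*(X,Y)=0$.
If $(\ell,\ell')$ is such a pair, and is not an axis repeated twice, then
every linear map $V_X\to V_Y$ is the $(\ell,\ell')$-entry of a morphism
whose entries vanish outside the $F$-orbit of $(\ell,\ell')$.
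\item Suppose that $X$ is a band and that all diagonal entries
$f_{\ell\ell}$ vanish. Then $f$ is a finite sum of morphisms, each
obtained by summing the $F$-translates of a finitely supported chain map
$X_\ell\otimes V_X\to X_{\ell'}\otimes V_Y$ with $\ell=\ell'$ or
$f_{\ell\ell'}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Finitely many finite chords lie in a disc with finitely many marked
points. The category of this disc is the derived category of a quiver
of type $A$, where \textup{(i)} is the usual description of morphisms.

The walks of two distinct chords stay close only along a finite stretch.
Their Hom complex is therefore finite-dimensional, and it does not change
when the walks are truncated far away. Such a truncation moves the ends
of the chords arbitrarily little. This proves the first assertion for
distinct chords.

If $\ell$ is a lift of a band, then $X_\ell$ is an increasing union of
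finite string subcomplexes $X_W$. The cohomology of
$\Hom^\bullet(X_W,X_\ell)$ is spanned by the inclusion, and the
restriction maps between these complexes are surjective. Hence the
cohomology of $\Hom^\bullet(X_\ell,X_\ell)$ is spanned by the identity.
Any composite starting at $X_\ell$ can be tested on a long $X_W$, whose
images lie in finite subcomplexes. The composition rule thus follows
from the finite case, and the matrix products in \textup{(ii)} are
finite sums.

Next, $\Hom^\bullet(X,Y)=\Hom^\bullet(\pi^*X,\pi^*Y)^F$ is a direct sum
over the $F$-orbits of pairs of lifts. The summand of $(\ell,\ell')$ is
the subcomplex of
\[
 E=\Hom^\bullet(X_\ell,X_{\ell'})\otimes\Hom_k(V_X,V_Y)
\]
fixed by the stabiliser of the pair. This stabiliser is trivial unless
$\ell=\ell'$ is an axis. We obtain \textup{(ii)}, \textup{(iii)} and the
off-diagonal part of \textup{(iv)}.

Finally, let $\ell=\ell'$ be an axis with stabiliser
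$\langle\beta\rangle$. The complex $E$ is a product over periods, so
$\beta-1$ is surjective on it. A class in $H^*(E^\beta)$ with zero entry
is consequently of the form $de$, where
$(\beta-1)e=\mathrm{id}\otimes\varphi$. We can take $e$ to be
$\mathrm{id}\otimes\varphi_j$ on the $j$th period, for suitable linear
maps $\varphi_j$. Then $de$ is supported on one letter in each period.
It is the orbit sum of a chain map $[d,\chi]\otimes\psi$, where $\chi$
is the projection onto a half of the walk. This proves \textup{(iv)}.
\end{proof}

\subsection{The lifts of a generator}

\begin{lemma}\label{lem:filling}
Let $G$ be a generator of $\cT$.
\begin{enumerate}
\item Any two distinct $\bullet$-points are separated by a lift of $G$.
\item Every axis is crossed by a lift of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \textup{(i)}, let $\ell$ join the $\circ$-points immediately preceding
the two $\bullet$-points. Since $\Hom^*(G,\pi_*X_\ell)\neq0$, some lift
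$h$ of $G$ makes $(h,\ell)$ monotone. This lift separates the two points.

Suppose that no lift of $G$ crosses the axis $\ell$. If $\ell$ is not
itself a lift of $G$, then the cohomological functor
$H^*\Hom^\bullet(\pi^*(-),X_\ell)$ vanishes on $G$. It does not vanish on
a string with a lift crossing $\ell$, which is a contradiction.

Otherwise write $G=G_1\oplus G_2$, where $G_1\neq0$ collects the summands
having $\ell$ as a lift. There are no morphisms between $G_1$ and $G_2$
in either direction. Since $A$ is connected, $\cT$ has no nontrivial
orthogonal decomposition, so $G_2=0$. But axes do not separate adjacent
$\bullet$-points. This contradicts \textup{(i)}.
\end{proof}

\section{Ghost chains}\label{sec:chains}

Fix a generator $G$. We first extract a sequence of chords from a
composite of ghosts. We then show that each lift of $G$ cuts off only a
few of their ends.

\subsection{From ghosts to chords}

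A lift $h$ of $G$ \emph{blocks} a monotone pair $(\ell,\ell')$ if
$(h,\ell,\ell')$ is monotone. In this case we name the ends
$c,c'$ of $h$, $x,x'$ of $\ell$, and $y,y'$ of $\ell'$ so that
\[
 c\leq x\leq y<c'\leq x'\leq y'<c.
\]

\begin{lemma}\label{lem:step}
Let $f\colon X\to Y$ be a $G$-ghost between indecomposables, with
$f_{\ell\ell'}\neq0$. If $h$ blocks $(\ell,\ell')$, then $h$ is an axis.
Moreover, either $h=\ell$, or
\begin{equation}\label{eq:period}
 \beta x\leq y\qquad\text{or}\qquad\beta^{-1}x'\leq y'.
\end{equation}
Here $\beta$ generates the stabiliser of $h$ and has attracting point
$c'$. The inequalities are read in the arcs $(c,c')$ and $(c',c)$,
respectively.
\end{lemma}

\begin{proof}
Assume that $h$ is finite or that $h\neq\ell$.
Proposition~\ref{prop:calculus}\textup{(iii)} gives a morphism $\varphi$
from a summand of $G$ to $X$, supported on the orbit of $(h,\ell)$, with
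$f_{\ell\ell'}\varphi_{h\ell}\neq0$. Since $f\varphi=0$, this term must
cancel in the $(h,\ell')$-entry of $f\varphi$. Hence there is a
nontrivial element $\gamma$ fixing $h$ such that
$(h,\gamma\ell,\ell')$ is monotone.

It follows that $h$ is an axis and $\gamma=\beta^j$ with $j\neq0$.
Thus $\beta^jx\leq y$ and $\beta^jx'\leq y'$. The element $\beta$ moves
points forwards on $(c,c')$ and backwards on $(c',c)$. We obtain the
first alternative in \eqref{eq:period} if $j>0$, and the second if $j<0$.
\end{proof}

\begin{definition}
A \emph{$G$-chain of length $r$} is a monotone sequence
$(\ell_0,\ldots,\ell_r)$ in which every pair $(\ell_i,\ell_{i+1})$
satisfies the conclusion of Lemma~\ref{lem:step} for every lift of $G$
blocking it.
\end{definition}

If $\ell$ is an axis, then Lemma~\ref{lem:filling} gives a lift crossing
it. This lift blocks $(\ell,\ell)$, and \eqref{eq:period} fails.
Consequently, ghosts have no nonzero diagonal entries on axes, and an
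axis cannot occur twice in succession in a $G$-chain.

\begin{proposition}\label{prop:chain}
If $t(G)\geq r\geq1$, then there is a $G$-chain of length $r-1$.
If $G$ is a sum of strings, there is one of length $r$.
Conversely, if $G$ is a sum of strings and there is a $G$-chain of
length $r$ consisting of finite chords, then $t(G)\geq r$.
\end{proposition}

\begin{proof}
Take a nonzero composite $f_r\cdots f_1$ of ghosts
$f_i\colon X_{i-1}\to X_i$ between indecomposables. If $X_0$ is a string,
the composite has a nonzero entry. Expanding it gives a monotone
sequence of lifts along which all the $f_i$ have nonzero entries. By
Lemma~\ref{lem:step}, this is a $G$-chain of length $r$.

Suppose that $X_0$ is a band, and decompose $f_1$ as in
Proposition~\ref{prop:calculus}\textup{(iv)}. A finitely supported chain
map $X_\ell\to X_{\ell'}$ factors through every sufficiently long finite
string quotient $X_W$ of $X_\ell$. Thus some morphism
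$v\colon\pi_*X_W\to X_1$, supported on the orbit of $(W,\ell')$,
satisfies $f_r\cdots f_2v\neq0$. Here $\ell'=\ell$ or
$(f_1)_{\ell\ell'}\neq0$. Expanding as before gives a monotone sequence
$(W,\ell',\ell_2,\ldots,\ell_r)$, whose last $r$ terms form a $G$-chain.

Now let $G$ be a sum of strings. We show that no lift blocks $(W,\ell')$,
provided that the quotients were chosen long enough. The projections
between the quotients of $X_\ell$ have nonzero composites. Hence the ends
$w,w'$ of $W$ decrease to the ends $x,x'$ of $\ell$ as $W$ grows.

If $\ell'\neq\ell$, then $\ell'$ crosses $\ell$. A lift blocking
$(W,\ell')$ has its ends in $(y',w]$ and $(y,w']$, and these arcs stay a
definite distance apart. By local finiteness, only finitely many lifts
can occur. None of them ends at $x$ or $x'$. For $W$ long enough, such a
lift would therefore block $(\ell,\ell')$, contrary to
Lemma~\ref{lem:step}.

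If $\ell'=\ell$, a blocking lift has its ends in $(x,w]$ and $(x',w']$.
For $W$ long enough there is no such lift, by the same finiteness.
In both cases the whole sequence is a $G$-chain of length $r$.

For the converse, push down the nonzero morphisms
$X_{\ell_i}\to X_{\ell_{i+1}}$. They are ghosts because no lift blocks
them. Their composite is nonzero because the sequence is monotone.
\end{proof}

\subsection{Crossing axes}

We need a consequence of the classical commutator inequality for
Fuchsian groups; compare \cite{Beardon}.

\begin{lemma}\label{lem:axes}
Let $\beta,\gamma\in F$ have crossing axes. Let $e'$ be the attracting
point of $\beta$ and $e$ the repelling point of $\gamma$. Then
$\gamma\beta e$ lies beyond $e'$ on the arc which starts at $e$, passes
through $e'$, and ends at the attracting point of $\gamma$.
\end{lemma}

\begin{proof}
Conjugate by an isometry, possibly reversing orientation, so that
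$\beta z=\lambda z$ with $\lambda>1$ and $e=1$. Then $e'=\infty$, and
for some $\tau>0$ and $\mu>1$ we have
\[
 \frac{\gamma z-1}{\gamma z+\tau}=\mu\,\frac{z-1}{z+\tau}.
\]
A direct computation gives
\[
 \operatorname{tr}[\beta,\gamma]
 =2-\frac{\tau(\lambda-1)^2(\mu-1)^2}{\lambda\mu(1+\tau)^2}.
\]
Since $F$ has no elliptic elements, this trace is at most $-2$. Therefore
\[
 1+\tau\leq\frac{(\lambda-1)^2(\mu-1)^2}{4\lambda\mu}<(\lambda-1)(\mu-1).
\]
It follows that
$\gamma^{-1}(\infty)=1+(1+\tau)/(\mu-1)<\lambda=\beta e$, as required.
\end{proof}

\begin{proposition}\label{prop:run}
Let $(\ell_0,\ldots,\ell_r)$ be a $G$-chain and let $h$ be a lift of $G$
with ends $c,c'$. Suppose that $x_i\in[c,c')$ and $x_i'\notin[c,c')$ for
all $i$ in an interval $J$ of indices. Then $|J|\leq9$. If $h$ is
finite, then $|J|\leq1$.
\end{proposition}

\begin{proof}
The lift $h$ blocks $(\ell_i,\ell_{i+1})$ whenever $i,i+1\in J$. This
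settles the finite case.

Let $h$ be an axis, and choose coordinates with $c=0$, $c'=\infty$ and
$\beta z=\lambda z$. Only the first index of $J$ can have $\ell_i=h$;
discard it if so. For the remaining indices, $x_i'<0<x_i$ and both
numbers are nondecreasing in $i$. Put $R_i=x_i/|x_i'|$. By
\eqref{eq:period},
\begin{equation}\label{eq:ratio}
 R_{i+1}\geq\lambda R_i.
\end{equation}
Lemma~\ref{lem:filling} gives a lift $h'$ with ends $p>0$ and $-q<0$.
The ratio $R=p/q$ does not change when $h'$ is translated by $\beta$.
We claim that, for consecutive indices,
\begin{equation}\label{eq:window}
 R_i<\lambda^3R,\qquad R_{i+1}>\lambda^{-3}R.
\end{equation}

\smallskip
\noindent\emph{The first inequality.}
If $R_i\geq\lambda^3R$, translate $h'$ so that $x_i\geq\lambda p$ and
$|x_i'|\leq q/\lambda$. Then $h'$ blocks $(\ell_i,\ell_{i+1})$, so it is
an axis. Let $\gamma$ generate its stabiliser, with attracting point
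$-q$. By Lemma~\ref{lem:axes}, $\gamma$ moves $\lambda p$, and hence
$x_i$, past $\infty$. In particular it moves $x_i$ past $x_{i+1}$.
Similarly, $\gamma^{-1}$ moves $-q/\lambda$, and hence $x_i'$, past $0$
and so past $x_{i+1}'$. Both alternatives in \eqref{eq:period} fail for
$h'$, which is a contradiction.

\smallskip
\noindent\emph{The second inequality.}
If $R_{i+1}\leq\lambda^{-3}R$, translate $h'$ so that
$x_{i+1}\leq p/\lambda$ and $|x_{i+1}'|\geq\lambda q$. Again $h'$ blocks
$(\ell_i,\ell_{i+1})$ and is an axis. Now let $\gamma$ have attracting
point $p$. Condition~\eqref{eq:period} reads
$x_i\leq\gamma^{-1}x_{i+1}$ or $x_i'\leq\gamma x_{i+1}'$.
By Lemma~\ref{lem:axes}, $\gamma^{-1}$ moves $x_{i+1}$ backwards past $0$,
and $\gamma$ moves $x_{i+1}'$ backwards past $\infty$. Again both
alternatives fail.

\smallskip
Suppose that $N\geq3$ indices remain. By \eqref{eq:window}, the values of
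$R_i$ at the second and the penultimate index lie strictly between
$\lambda^{-3}R$ and $\lambda^3R$. Then \eqref{eq:ratio} gives $N-3<6$.
Thus $N\leq8$ and $|J|\leq9$.
\end{proof}

\subsection{Small arcs}\label{subsec:small}

Put $\kappa=1$ if $G$ is a sum of strings, and $\kappa=9$ otherwise. Fix
a $G$-chain of length $r\geq2\kappa$. We regard $x_i$ and $x_i'$ as
$2r+2$ cyclically ordered labels, several of which may occupy one point.

A lift $h$ divides the circle into two half-open arcs, one of which
contains at most $r+1$ labels. These labels are cyclically consecutive,
so they include no pair $x_i,x_i'$. They consist of at most one run of
unprimed labels and at most one run of primed labels. By
Proposition~\ref{prop:run} and its version with primes exchanged, each
run has at most $\kappa$ members. Since $2\kappa<r+1$, exactly one of
the two arcs has at most $r+1$ labels. We call it the \emph{small arc}
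of $h$.

If $x_i$ is a $\circ$-point, let $z_i$ be the next $\bullet$-point.
Otherwise put $z_i=x_i$. Define $z_i'$ in the same way. An arc as above
contains $z_i$ exactly when it contains $x_i$. Call one of these points
\emph{exposed} if it lies in the interior of some small arc.

\begin{lemma}\label{lem:exposed}
After exchanging primed and unprimed labels if necessary, all of
$z_0,\ldots,z_r$ are exposed.
\end{lemma}

\begin{proof}
Any two distinct points among the $z_i,z_i'$ are strictly separated by a
lift of $G$. For two $\bullet$-points this is
Lemma~\ref{lem:filling}\textup{(i)}. If one point is an end of an axis,
take a lift crossing that axis and translate it towards this end.

Hence at most one point is not exposed. By \eqref{eq:monotone}, a single
point cannot carry both a primed and an unprimed label.
\end{proof}

\begin{corollary}\label{cor:unsplit}
Let $G$ be a sum of strings with $t(G)\geq r\geq2$. There is a set $Z$ of
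$r+2$ points, each a $\bullet$-point or a point of $\Lambda$, such that
every lift of $G$ has at most one point of $Z$ on one of its two sides.
\end{corollary}

\begin{proof}
Take a $G$-chain of length $r$, labelled as in Lemma~\ref{lem:exposed}.
If some $z_j'$ is not exposed, put $Z=\{z_0,\ldots,z_r,z_j'\}$.

Otherwise all labels are exposed. A small arc with two labels contains
$z_r,z_0'$ or $z_r',z_0$. Delete $z_r$ and $z_r'$, and choose $r+2$ of the
remaining $2r$ labels.

In both cases each small arc contains at most one chosen label. Since at
most one chosen label is not exposed, the chosen points are distinct.
\end{proof}

\section{A ribbon-graph bound for generation time}\label{sec:bound}

A \emph{region} of $G$ is a component of the complement in $\HH$ of the
lifts of $G$. It is an open convex polygon. If $P$ is a region and $h$ is
a lift, the open half-plane and the open arc on the side of $h$ opposite
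to $P$ are said to lie \emph{behind} $h$.

\subsection{The central polygon}

\begin{lemma}\label{lem:centre}
Fix five distinct points of $\partial\HH$. Suppose that for each lift of
$G$ we choose one of its two open arcs, containing at most one of the
five points. Then there is a region $P$ such that every chosen arc lies
behind its lift.
\end{lemma}

\begin{proof}
Number the points cyclically as $q_1,\ldots,q_5$. Each chosen arc is
contained in one of the arcs $(q_{j-1},q_{j+1})$. The five geodesics
joining $q_{j-1}$ to $q_{j+1}$ bound a central pentagon with nonempty
interior. Take the region containing this interior.
\end{proof}

\subsection{An adapted ribbon graph}

For a dissection, the sides of a polygon correspond to the half-edges at
a vertex of the dual ribbon graph. The next lemma is a substitute for an
arbitrary generator: several sides may share one half-edge, but only if
the half-planes behind them meet. The construction uses Delaunay's
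method of empty discs.

\begin{lemma}\label{lem:adapted}
Let $h_1,\ldots,h_N$ be distinct lifts carrying sides of a region $P$,
and let $H_j$ be the half-plane behind $h_j$. The indices can be divided
into at most $3(a+2)$ classes so that the half-planes in each class have
a common point.
\end{lemma}

\begin{proof}
We may assume that $N\geq2$.

\textbf{Step 1: the sites.}
The stabiliser of $P$ is trivial. Otherwise the closure of $P$ would
contain an axis, contrary to Lemma~\ref{lem:filling}\textup{(ii)}.
Choose a point $y_j$ in the interior of the side carried by $h_j$, with
no two of these points in one $F$-orbit. Let $K$ be their convex hull.
It meets $\partial P$ only at the $y_j$, so its translates are disjoint.

For a $\bullet$-point $s$, let $E_s$ be the closed half-plane containing
$s$ at infinity and bounded by the chord joining the two neighbouring
$\circ$-points. The sets $\gamma K$ and $E_s$ will be called
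\emph{sites}. They form a locally finite family of convex sets, and each
lies on one side of every lift of $G$. Distinct sites are disjoint,
except that a translate of $y_j$ lies on some $E_s$ when $h_j$ bounds
such a half-plane.

\textbf{Step 2: disjoint arcs.}
We assign to each $j$ a target site in the closure of $H_j$, together
with an arc $e_j$ from $y_j$ to the target. If $h_j$ bounds $E_s$, then
$E_s$ is the closure of $H_j$, since $P$ has at least two sides. Take
$E_s$ as the target and let $e_j$ be constant.

Otherwise consider the discs in the closure of $H_j$ tangent to $h_j$
at $y_j$. The small ones meet no site away from $y_j$. Their interiors
exhaust a horodisc, and every horodisc meets a site. Indeed, a horodisc
based in $\Lambda$ contains translates of $K$ by convex cocompactness,
and any other horodisc meets some $E_s$. Hence there is a largest such
disc $D_j$ whose interior misses all sites.

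Its boundary meets finitely many sites, at least two of them, each in a
single point. Let $e_j$ be the geodesic segment from $y_j$ to the next
contact point in clockwise order. The site containing that point is the
target. It meets $H_j$, so it lies in the closure of $H_j$.

No two translates of these segments cross. In one disc, they are sides
of the same inscribed polygon. For two different overlapping discs, the
contact points of each lie outside the interior of the other. The
geodesic through the two intersection points of the boundary circles
then separates the two segments.

\textbf{Step 3: the Euler identity.}
Project to $S$, collapse $K$ to an interior vertex $o$, and extend each
arc ending on $E_s$ to the $\bullet$-point $s$. Keep one arc for each
target. The arcs are essential, they do not cross, and arcs with
different targets are not homotopic as oriented arcs from $o$.
After identifying any two that are reverses of each other up to isotopy,
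we obtain an embedded ribbon graph in which the degree of $o$ is at
least the number of targets.

Complete this graph to an ideal triangulation of $S$ whose vertices are
$o$ and the $m$ $\bullet$-points. By Euler's formula and
\eqref{eq:Euler}, the number of triangles is
\[
 m+4g+2b-2=a+2.
\]
The degree of $o$ is at most the number $3(a+2)$ of corners.

Group the indices according to their targets. Every site contains a point
lying on no lift. Such a point of the target belongs to all the
half-planes in the corresponding class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Proposition~\ref{prop:chain}, it suffices to show that every $G$-chain
of length $r$ satisfies
\begin{equation}\label{eq:chain-bound}
 r+1\leq6\kappa(a+2).
\end{equation}
We may assume that $r\geq4\kappa$, and that $z_0,\ldots,z_r$ are exposed.
A small arc contains at most $\kappa$ of these labels, and they are
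consecutive. Hence $z_0,z_\kappa,\ldots,z_{4\kappa}$ are distinct points,
and each small arc contains at most one of them.
Lemma~\ref{lem:centre} gives a region $P$ such that the interior of every
small arc lies behind its lift.

Fix a point $o\in P$. Since $z_i$ is exposed, the ray from $o$ to $z_i$
leaves $P$. Thus $z_i$ lies behind a lift carrying a side of $P$. Choose
one such lift for each $i$, and apply Lemma~\ref{lem:adapted} to the
chosen lifts.

In each class, the ray from $o$ through a common point of the half-planes
ends in all their small arcs. The union of these arcs is therefore
covered by two of them, namely those reaching furthest in the two
directions. It contains at most $2\kappa$ of the labels
$z_0,\ldots,z_r$. There are at most $3(a+2)$ classes, which proves
\eqref{eq:chain-bound}.
\end{proof}

\section{Realisation of generation times}\label{sec:realisation}

\subsection{Ribbon graphs with crossings}

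We enlarge the class of ribbon graphs with distinguished corners used in
\cite{ChangTang}. Here the graph records the generator itself, rather
than its dual.

\begin{definition}
A \emph{curve graph} is a finite connected ribbon graph $\Gamma$ with
two kinds of vertices: \emph{$\circ$-vertices}, each with one
distinguished corner, and \emph{crossings}, each of degree four. A
\emph{strand} is a maximal walk which goes straight through crossings
and does not pass through a $\circ$-vertex. We require that every strand
ends at $\circ$-vertices and that every boundary cycle contains a
distinguished corner.
\end{definition}

Thicken $\Gamma$ and move each $\circ$-vertex to the boundary through its
distinguished corner. Place a $\bullet$-point between any two consecutive
$\circ$-points. The graph cuts the resulting marked surface into
polygons, each with one $\bullet$-point. The \emph{weight} of a polygon is
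its number of undistinguished corners. A polygon of weight $w$ thus has
$w+1$ sides in $\Gamma$.

\begin{proposition}\label{prop:weights}
Suppose that the marked surface of $A$ is the thickening of a curve graph
$\Gamma$. Suppose that one polygon has weight $w\geq2$ and that all the
others have weight at most two. Then $[2,w]\subseteq\OSpec(\cT)$.
\end{proposition}

\begin{proof}
We may choose the hyperbolic structure so that the strands are geodesics.
To do so, give the edges between crossings a common large length, use
right angles at the crossings, and make the $\circ$-vertices ideal.
Each polygon is then realised by a convex domain with one ideal boundary
interval, and these domains glue to the required structure.

Let $G_\Gamma$ be the sum of the strings given by the strands. Its lifts
cover the tree $\widetilde\Gamma$, and its regions are the lifted polygons.

\smallskip
\noindent\emph{Generation.}
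If two finite chords cross or share an end, then in the type $A$ model
every other chord joining two of their ends is a summand of the cone of
a morphism between them. Call two $\circ$-points equivalent if they
coincide or if the string joining them lies in $\thick(G_\Gamma)$.
This is an equivalence relation, and all ends of two crossing lifts are
equivalent. Since $\widetilde\Gamma$ is connected, there is one class.
Thus $\thick(G_\Gamma)$ contains all strings, including the
indecomposable projectives, and $G_\Gamma$ is a generator.

\smallskip
\noindent\emph{Cutting off corners.}
Let $P$ be a lift of the polygon of weight $w$, with $\bullet$-point $s$.
List its sides as $e_1,\ldots,e_{w+1}$ in the direction of the circle,
and let $h_i$ be the lift carrying $e_i$. Let $L_i$ be the chord from the
initial end of $h_1$ to the final end of $h_i$. For $1\leq j\leq w-1$, put
\[
 G_j=G_\Gamma\oplus\bigoplus_{i=2}^j\pi_*X_{L_i}.
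\]
We prove that $t(G_j)=w+1-j$.

\smallskip
\noindent\emph{The lower bound.}
Let $s_i$ be the $\bullet$-point of the polygon across $e_i$. A finite
chord corresponds to a reduced path in $\widetilde\Gamma$, and it
separates $s$ from $s_i$ exactly when this path contains $e_i$.
The strands turn at no corner of any polygon. The path of $\gamma L_i$
turns only at the first $i-1$ corners of $\gamma P$. Hence, for $i\geq j$,
no lift of $G_j$ contains both $e_i$ and $e_{i+1}$.

For $j\leq i\leq w+1$, join the $\circ$-point preceding $s_i$ to the
$\circ$-point preceding $s$. These chords form a monotone sequence. A
lift blocking one of its steps would separate both $s_i$ and $s_{i+1}$
from $s$, so there is none. Proposition~\ref{prop:chain} gives
$t(G_j)\geq w+1-j$.

\smallskip
\noindent\emph{The upper bound.}
Since $w+1-j\geq2$, we may assume that $r=t(G_j)\geq3$. Take $Z$ as in
Corollary~\ref{cor:unsplit}. It has at least five points. By
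Lemma~\ref{lem:centre}, there is a region $P'$ of $G_\Gamma$ with at most
one point of $Z$ behind each side. Every point of $Z$, other than the
$\bullet$-point of $P'$, lies behind some side. Hence $P'$ has weight at
least $r$. After translating $Z$, we may therefore assume that $P'=P$.

Count the points of $Z$ behind at least one of $h_1,\ldots,h_i$. This is
the number of points of $Z$ on one side of $L_i$. It increases by at most
one with $i$. For $i\leq j$ it cannot equal two, because the other side
of $L_i$ would then contain at least three points. Thus it is at most
one for $i=j$. Adding the remaining $w+1-j$ sides and the point $s$ gives
\[
 r+2\leq1+(w+1-j)+1,
\]
as required.
\end{proof}

\subsection{Local constructions}

Fix a polygon $P$ of a curve graph. Call an edge \emph{internal} if $P$
lies on both of its sides. The following three operations are modelled
on the handle insertion, boundary insertion and vertex splitting of
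\cite[Section~6.1]{ChangTang}. Crossings allow the first two to produce
more weight than is possible in a dissection.

To \emph{splice} a closed curve into an edge, cut that edge and one edge
of the curve, and join the loose ends in pairs. The boundary walks on the
two sides of the cut edge of the curve are then inserted into the two
sides of the given edge. The strand through that edge now traverses the
whole curve, so no closed strand is created.

\begin{lemma}\label{lem:operations}
Let $\Gamma$ be a curve graph with an internal edge.
\begin{enumerate}
\item \textup{(Adding a handle.)} One can increase the genus by one and
the weight of $P$ by eight, leaving the other polygons unchanged.
\item \textup{(Adding a boundary.)} One can add a boundary cycle with a
single polygon, of weight one, and increase the weight of $P$ by four.
The new cycle has a side whose edge also borders $P$.
\item \textup{(Adding a marked point.)} One can add a $\circ$-vertex on
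the boundary cycle containing $P$, or on another cycle with a side whose
edge borders $P$. This increases the weight of $P$ by one and does not
increase the maximum weight of the other polygons.
\end{enumerate}
Operations \textup{(i)} and \textup{(ii)} leave an internal edge.
\end{lemma}

\begin{proof}
For \textup{(i)}, take two crossings joined by four edges, with cyclic
orders $(1,2,4,3)$ and $(1,3,2,4)$. Going straight through the crossings
traverses the edges in the order $1,2,3,4$, so this is a single closed
curve. It has two boundary cycles, with two and six corners. Splice it
into the internal edge along an edge separating these cycles. All eight
corners join $P$, and the number of boundary cycles is unchanged. We have
added two vertices and four edges, so the genus increases by one.

For \textup{(ii)}, splice a planar figure-eight curve into the internal
edge along one of its loops. Three corners join $P$, and the inside of
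the other loop is a new boundary cycle with one corner. Subdivide this
loop by a $\circ$-vertex whose distinguished corner faces inwards. Its
outer corner also joins $P$. We have added two vertices, three edges and
one boundary cycle, so the genus is unchanged. In both constructions,
the edges created by splicing are internal.

For \textup{(iii)}, first consider the cycle containing $P$. Insert a
pendant edge, ending at a new $\circ$-vertex, into the distinguished
corner at which $P$ begins. This divides the corner in two; distinguish
the half not adjacent to $P$. The new polygon has weight zero, and $P$
gains the other half of the corner.

For another cycle, subdivide the specified edge by a $\circ$-vertex whose
distinguished corner faces that cycle. One of its polygons is divided in
two, and $P$ gains one corner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
If $S$ is a disc, then $\cT$ is of type $A_n$ with $n=m-1$, and the
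assertion is proved in \cite{BFK}. Assume that $S$ is not a disc. There
are then infinitely many indecomposable objects up to shift, so
$0\notin\OSpec(\cT)$.

The value $1$ is the Rouquier dimension, which is known in this setting;
compare \cite{BaiCote}. It is also easily recovered. Let $G$ be given by
a triangulation with vertices at the $\circ$-points, including its
boundary arcs. The dual tree of the lifted triangulation is trivalent.
Its leaves are the $\bullet$-points and its ends are the points of
$\Lambda$. Any four of these points are split into two pairs by an edge.
Corollary~\ref{cor:unsplit} therefore gives $t(G)=1$.

Suppose that $b\geq2$. Start with two $\circ$-vertices joined by an edge,
and a loop at the second vertex with the distinguished corner inside it.
The thickening is an annulus with polygons of weights two and zero. Let
$P$ be the first polygon; the joining edge is internal. Apply
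Lemma~\ref{lem:operations} to add $g$ handles and $b-2$ boundaries, and
then add the remaining $m-b$ marked points on the prescribed components.
The weight of $P$ becomes
\[
 2+8g+4(b-2)+(m-b)=m+8g+3b-6.
\]

Suppose that $b=1$. Start with one $\circ$-vertex and two interleaving
loops, giving a torus with one polygon of weight three. Adding $g-1$
handles and $m-1$ marked points gives weight $m+8g-6$.

In both cases the thickening is the marked surface of $A$, and all the
other polygons have weight at most one. Every arc defines a string,
whatever the line field of $A$ may be. Hence
Proposition~\ref{prop:weights} applies.
\end{proof}

\begin{example}
Let $A$ have five vertices and arrows $\alpha_i,\alpha_i'\colon i\to i+1$
for $1\leq i\leq4$, with relations $\alpha_i\alpha_{i+1}$ and
$\alpha_i'\alpha_{i+1}'$. Here $g=2$, $b=1$ and $m=2$. By
\cite{ChangTang}, the tilting objects have generation times $4$, $6$ and
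$8$. Theorem~\ref{thm:realisation} shows that the Orlov spectrum contains
$[1,12]$. Thus arbitrary generators fill the gaps left by tilting
objects, and they also attain larger values.
\end{example}

\subsection{Derived-discrete algebras}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
By \cite{Vossieck}, $A$ is gentle with exactly one cycle, and it has no
bands. Its surface is an annulus, so $u(A)=m=n\geq2$. By
Theorem~\ref{thm:realisation}, it remains to show that every generator
$G$ has $r=t(G)\leq n$. Assume that $r\geq2$, and take $Z$ as in
Corollary~\ref{cor:unsplit}.

Here $F=\langle\beta\rangle$, and $\Lambda$ consists of the two ends of
the axis of $\beta$. By Lemma~\ref{lem:filling}, a lift $h$ of $G$ crosses
this axis. The translates $\beta^jh$ are disjoint. Let $N_j$ count the
points of $Z$ on the side of $\beta^jh$ containing the repelling point of
$\beta$. This sequence is nondecreasing and takes values in
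$\{0,1,r+1,r+2\}$. It is at most one for $j\ll0$ and at least $r+1$ for
$j\gg0$. Hence at least $r$ points of $Z$ lie between two consecutive
translates. Exactly $m$ $\bullet$-points lie there, so $r\leq m=n$.
\end{proof}

\appendix
\section{Orlov spectra of Verdier quotients}\label{sec:quotients}

\begin{lemma}\label{lem:quotient}
Let $\mathcal D'$ be $\mathcal D/\thick(E)$, or its idempotent completion,
for one object $E$ of a triangulated category $\mathcal D$. If every
generator of $\mathcal D$ has generation time at most $N$, then so does
every generator of $\mathcal D'$.
\end{lemma}

\begin{proof}
Let $G'$ generate $\mathcal D'$, and choose $G\in\mathcal D$ with image
$G'\oplus G'[1]$. Thick subcategories of the quotient correspond to thick
subcategories of $\mathcal D$ containing $E$. Thus $G\oplus E$ generates
$\mathcal D$, and $\mathcal D=\langle G\oplus E\rangle_{N+1}$. The quotient
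functor maps this category into $\langle G'\rangle_{N+1}$. Every object of
$\mathcal D'$ is a summand of an object in its image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotients}]
\textup{(i)} A gentle algebra has infinite global dimension exactly when
it has an oriented cycle with full relations. On each such cycle, replace
one arrow $\alpha$ by a nonzero path $\alpha'\alpha''$ through a new
vertex. Relations ending in $\alpha$ now end in $\alpha'$, and relations
beginning with $\alpha$ now begin with $\alpha''$. The resulting algebra
$B$ is gentle of finite global dimension, and $A=eBe$, where $e$ is the
sum of the old vertex idempotents. By \cite{Miyachi}, $\Db(\modu A)$ is
the quotient of $\Db(\modu B)$ by the thick subcategory generated by the
new simple modules. Apply Theorem~\ref{thm:bound} and
Lemma~\ref{lem:quotient}.

\textup{(ii)} Burban and Drozd \cite{BurbanDrozd} show that the Auslander
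order of $X$ is derived equivalent to a gentle algebra of finite global
dimension. They also show that $\Db(\coh X)$ is the quotient of this
derived category by finitely many simple sheaves supported at the nodes.
The same two results apply.

\textup{(iii)} Add stops until every boundary component has one and there
are at least two in total. The original category is the quotient of the
new one by finitely many boundary arcs \cite[Section~3]{HKK}. The new
surface has an exceptional dissection \cite{CHS}, so its category is the
perfect derived category of a graded gentle algebra with acyclic quiver.
Its indecomposable objects are again strings and bands
\cite[Theorem~4.3]{HKK}. Acyclicity ensures that every closed walk has
letters of both directions. These are the facts used in
Section~\ref{sec:models}, whose proofs therefore hold with twisted
complexes in place of complexes. Sections~\ref{sec:chains}
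and~\ref{sec:bound} depend only on that section, so the bound of
Theorem~\ref{thm:bound} holds for the new category.
Lemma~\ref{lem:quotient} completes the proof.
\end{proof}

\end{document}
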